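# Convergence of Rothe–Galerkin schemes for pseudo-monotone evolution equations without an energy equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known convergence theorems for implicit Euler–Galerkin approximations of pseudo-monotone evolution equations require the solution to be an admissible test function. We prove a theorem that contains them and does not require this. As a consequence, the standard finite element scheme for three-dimensional power-law fluids converges, along a subsequence and without regularization, to a weak solution for every $p\ge 9/5$. The previous threshold was $11/5$.

## 1. Introduction

Let $I=(0,T)$ and $1<p<\infty$. We consider $u'+A(t)u=f$, $u(0)=u_0$.

### Known results

Berselli, Kaltenbach and Růžička [1] work with a reflexive space $(X,\|\cdot\|)$ embedded in a Hilbert space $(Y,|\cdot|)$, and with closed subspaces $V,V_n\subset X$ such that:

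- **(QNC.1)** every $v$ in a dense subset of $V$ is a limit in $X$ of elements $v_n\in V_n$;
- **(QNC.2)** weak subsequential limits in $L^p(I;X)$ of functions $w_n\in L^p(I;V_n)$ lie in $L^p(I;V)$.

They take $f\in L^{p'}(I;X^*)$. The operators $A(t):X\to X^*$ are pseudo-monotone (A.1), strongly measurable in $t$ (A.2), and satisfy
$$\langle A(t)w,w\rangle\ge c_0\|w\|^p-c_1|w|^2-c_2,\tag{A.3}$$
$$|\langle A(t)w,v\rangle|\le\lambda\|w\|^p+C(1+|w|^q+|v|^q+\|v\|^p),\tag{A.4}$$
where $0<\lambda<c_0$ and $p\le q<\infty$. Their main theorem says that, on uniform time grids, a subsequence of the discrete solutions converges weakly to a weak solution. Kaltenbach and Růžička [2] extended it to norms and operators depending on $n$, under the same growth condition. Both proofs rest on the energy equality that (A.4) provides.

For power-law fluids in dimension $d$, (A.4) fails when $p<\frac{3d+2}{d+2}$. The same threshold restricts the later convergence results [3, 4], although weak solutions exist for all $p>\frac{2d}{d+2}$ [5]. Süli and Tscherpel [6] reach this larger range by adding a penalty term, which they remove only after the discretization limit. Farrell, Gazca-Orozco and Süli [7] observed convergence without the penalty in computations and suggested that it is only a technical device.

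Below $\frac{3d+2}{d+2}$, the convergence results for unregularized schemes that we know assume a linear stress, or a regular solution, or a periodic spectral method for which second derivatives can be estimated [8].

### New results

1. **Theorem 1** contains the convergence theorems of [1, 2], extends them to arbitrary time grids, and gives strong convergence. For compact embeddings it replaces (A.4) by conditions that do not make the solution an admissible test function.
2. In particular, the growth $\|A(t)w\|_{X^*}=o(\|w\|^p)$ suffices (**Corollary 3**). The growth $O(\|w\|^p)$ does not (**Proposition 7**).
3. The unregularized scheme of [1] for power-law and micropolar fluids converges for $p\ge 9/5$ if $d=3$, and for $p>3/2$ if $d=2$ (**Theorem 5**). The previous thresholds were $11/5$ and $2$, which exclude all shear-thinning fluids.

Apart from the endpoint $(d,p)=(2,3/2)$, item 3 covers the whole range $p\ge\frac{3d}{d+2}$ in which the convective term maps $V$ into $V^*$. We do not treat smaller $p$ or multivalued stress laws.

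The pointwise-in-time use of pseudo-monotonicity goes back to Hirano [9] and is used in [1, 2]. The idea that only the absolutely continuous part of the limiting dissipation has to be identified comes from the compensated compactness method of Zhikov and Pastukhova [10, 11]. That method gives existence for the fluid equations when $p>\frac{3d}{d+2}$; see also [12]. We implement the idea by restarting a discrete relative energy inequality at almost every time. This needs no pressure, no Lipschitz truncation and no stability of $L^2$-projections.

## 2. The abstract theorem

We use the setting of [2]. Let $Y$ be a real Hilbert space with scalar product $(\cdot,\cdot)$ and norm $|\cdot|$. Let $(X_n,\|\cdot\|_n)$ be reflexive Banach spaces embedded in $Y$, with $|w|\le C\|w\|_n$ uniformly in $n$. Let $V_n\subset X_n$ be closed subspaces. Let $(V,\|\cdot\|)$ be a Banach space contained isometrically in every $X_n$. We denote by $H$ the closure of $V$ in $Y$ and by $P$ the orthogonal projection onto $H$.

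We are given operators $A_n(t):X_n\to X_n^*$ and $A(t):V\to V^*$. The right-hand side $f$ is absorbed into them.

We write $w_n\rightsquigarrow w$ if $w_n\in V_n$, $\sup\|w_n\|_n<\infty$ and $w_n\rightharpoonup w$ in $Y$. Here and in the hypotheses, $n$ may run through any subsequence. Conditions involving $t$ are required outside a fixed null set. We fix nonnegative functions $g_0,g_1,g_2,\ldots\in L^1(I)$.

**(H0)** If $w_n\in L^p(I;V_n)$ are bounded in $L^p(I;X_n)\cap L^\infty(I;Y)$, then a subsequence converges weakly in $L^2(I;Y)$ to an element of $L^p(I;V)$.

Applied to constant functions, (H0) shows that $w_n\rightsquigarrow w$ implies $w\in V$.

**(H1)** There are $c_0>0$ and $c_1\ge0$ with the following property. For $w\in V_n$, the map $A_n(\cdot)w$ is strongly measurable, and
$$\langle A_n(t)w,w\rangle\ge c_0\|w\|_n^p-c_1|w|^2-g_0(t),\qquad \|A_n(t)w\|_{X_n^*}\le g_R(t)\ \text{ if }\|w\|_n\le R\in\mathbb N.$$

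**(H2)** If $w_n\rightsquigarrow w$ and $\limsup\langle A_n(t)w_n,w_n-w\rangle\le0$, then
$$\langle A(t)w,w-v\rangle\le\liminf\langle A_n(t)w_n,w_n-v\rangle\qquad\text{for all }v\in V.$$

These hypotheses are essentially those of [2]. The next two replace (A.4). Let $\mathcal D\subset V$ be a dense subspace. For each $v\in\mathcal D$, suppose we have chosen $\Pi_nv\in V_n$ with $\|\Pi_nv-v\|_n\to0$. The maps $\Pi_n$ need not be linear.

**(H3)** For $v\in\mathcal D$ and $R,\varepsilon>0$ there is $g\in L^1(I)$ such that, for all $n$,
$$|\langle A_n(t)w,\Pi_nv\rangle|\le\varepsilon\|w\|_n^p+g(t)\qquad\text{if }w\in V_n,\ |w|\le R.$$

**(H4)** For every $z\in V$ there are $R\in\mathbb N$, $v^k\in\mathcal D$ and $\rho_k\in(0,1]$ with
$$\|v^k-z\|\to0,\qquad |v^k-z|/\rho_k\to0,$$
such that, for each $k$ and all $n\ge n(k)$,
$$\langle A_n(t)w,w-\Pi_nv^k\rangle\ge-g_R(t)\qquad\text{if }w\in V_n,\ |w-\Pi_nv^k|\le\rho_k.$$

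Finally, we need *one* of the following two conditions. The first is compactness and the second is a weak form of (A.4).

**(C)** $w_n\rightsquigarrow w$ implies $|w_n-w|\to0$.

**(E)** There are $q\in[p,\infty)$ and constants $C_R$ such that, for $v\in X_n$ and $w\in V_n$ with $|w|\le R\in\mathbb N$,
$$|\langle A_n(t)w,v\rangle|\le C_R(\|w\|_n^p+\|v\|_n^p+|v|^q)+g_R(t).$$

**The scheme.** For each $n$ take any grid $0=t_0<\dots<t_{K_n}=T$, with maximal step $\tau_n$. Assume $\tau_n\to0$ and $4c_1\tau_n\le1$. Let $u_n^0\in V_n$ converge in $Y$ to $u_0\in H$. We seek $u_n^j\in V_n$ with
$$(u_n^j-u_n^{j-1},v)+\int_{t_{j-1}}^{t_j}\langle A_n(t)u_n^j,v\rangle\,dt=0\qquad\text{for all }v\in V_n.\tag{1}$$
Set $u_n(0)=u_n^0$ and $u_n=u_n^j$ on $(t_{j-1},t_j]$. Solutions exist if each $A_n(t)$ is pseudo-monotone on $V_n$; see Step 0 below.

**Theorem 1.** *Assume (H0)–(H4), and either (C) or (E). Any solutions $u_n$ of (1) are bounded in $L^p(I;X_n)\cap L^\infty(I;Y)$. There are a subsequence and $u\in L^p(I;V)\cap C_w([0,T];H)$ with the following properties.*

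*(i) $u_n\to u$ strongly in $L^r(I;Y)$ for every $r<\infty$.*

*(ii) $u$ is a weak solution: for every $v\in\mathcal D$ we have $\langle Au,v\rangle\in L^1(I)$ and*
$$(u(t),v)+\int_0^t\langle Au,v\rangle=(u_0,v)\qquad(0\le t\le T).$$

*(iii) $\langle Au,u\rangle\in L^1(I)$. For $s=0$ and for almost every $s\in I$,*
$$\tfrac12|u(t)|^2+\int_s^t\langle Au,u\rangle\le\tfrac12|u(s)|^2\qquad(s\le t\le T).$$

*(iv) Suppose that $w_n\rightsquigarrow w$ and $\langle A_n(t)w_n,w_n-w\rangle\to0$ imply $\|w_n-w\|_n\to0$ (condition $(S_+)$). Then $\int_I\|u_n-u\|_n^r\to0$ for $1\le r<p$.*

*(v) Under (E), $u\in C([0,T];H)$ and $u'+Au=0$ in $(L^p(I;V)\cap L^q(I;H))^*$. Moreover, equality holds in (iii), $\sup_t|u_n(t)-u(t)|\to0$, and (iv) also holds for $r=p$.*

A simple sufficient condition for (H3) and (H4) is the following.

**(G)** For all $R,\varepsilon>0$ there is $g_{R,\varepsilon}\in L^1(I)$ such that
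$$\|A_n(t)w\|_{X_n^*}\le\varepsilon\|w\|_n^p+g_{R,\varepsilon}(t)\qquad\text{if }w\in V_n,\ |w|\le R.$$

**Lemma 2.** *(E) implies (G). Suppose that (G) and the coercivity in (H1) hold, and that $\operatorname{dist}_{X_n}(v,V_n)\to0$ for $v$ in a dense subset of $V$. Then, after enlarging $g_1,g_2,\ldots$, the upper bound in (H1) holds, and (H3), (H4) hold with $\mathcal D=V$.*

*Proof.* Apply (E) to $Lv$ with $\|v\|_n\le1$, divide by $L$, and take $L$ large. This gives (G).

The set of $v\in V$ with $\operatorname{dist}_{X_n}(v,V_n)\to0$ is closed, so $\Pi_nv$ can be chosen for every $v\in V$. The upper bound in (H1) and (H3) follow directly from (G).

For (H4), take $v^k=z$, $\rho_k=1$ and an integer $N\ge\|z\|+|z|+2$. For large $n$ we have $\|\Pi_nz\|_n\le N$, and $|w-\Pi_nz|\le1$ implies $|w|\le N$. For such $w$,
$$\langle A_n(t)w,w-\Pi_nz\rangle\ge-c_1N^2-g_0(t)-Ng_{N,c_0/N}(t).$$
Enlarge $g_N$ so that the right side is at least $-g_N(t)$. ∎

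**Corollary 3.** *In the setting of [1], assume (QNC.1), (QNC.2) and (A.1)–(A.3).*

*(a) If (A.4) holds, with any $\lambda$, then all conclusions of Theorem 1 hold for $A-f$, with $\mathcal D=V$.*

*(b) If instead $X\subset Y$ is compact and $A$ satisfies (G), then (i)–(iv) hold for $A-f$, with $\mathcal D=V$. In particular, $\|A(t)w\|_{X^*}\le C(1+\|w\|^\beta)$ suffices for any $0\le\beta<p$.*

*Proof.* Take $X_n=X$ and $A_n=A-f$. Since $X$ is reflexive, $w_n\rightsquigarrow w$ implies $w_n\rightharpoonup w$ in $X$. Hence (A.1) gives (H2). Likewise (QNC.2) gives (H0). By Young's inequality, (A.3) gives the coercivity in (H1), and (A.4) gives (E). Apply Lemma 2 and Theorem 1. ∎

Part (a) contains the main theorem of [1]. In the same way, conditions (NC.1), (NC.2) and (AN.1)–(AN.4) of [2] imply (H0)–(H4) and (E).

## 3. Proof of Theorem 1

We pass to subsequences without relabelling and write $a^\pm=\max(\pm a,0)$.

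### Step 0. Discrete solutions and a priori bounds

Suppose first that $A_n(t)$ is pseudo-monotone on $V_n$, and let $J=(t_{j-1},t_j)$. We check that $w\mapsto\int_JA_n(t)w\,dt$ is pseudo-monotone on $V_n$.

Let $w_i\rightharpoonup w$, put $\psi_i(t)=\langle A_n(t)w_i,w_i-w\rangle$, and assume $\limsup\int_J\psi_i\le0$. The $|\psi_i|$ have a common integrable majorant, and pseudo-monotonicity gives $\liminf\psi_i\ge0$ a.e. Thus $\psi_i^-\to0$ in $L^1(J)$, and hence $\psi_i\to0$ in $L^1(J)$. Every subsequence has a further subsequence converging a.e. Along it, pseudo-monotonicity of $A_n(t)$ and Fatou's lemma give the required inequality.

The operator $w\mapsto(w,\cdot)+\int_JA_n(t)w\,dt$ is therefore pseudo-monotone. By (H1) it is bounded and coercive. It is surjective by Brezis' theorem, so (1) is solvable.

Now let $u_n$ be any solutions. Let $[t]_n$ be the smallest grid point that is at least $t$. Summing (1) gives, for $s\le t$ and $v\in V_n$,
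$$(u_n(t)-u_n(s),v)+\int_{[s]_n}^{[t]_n}\langle A_nu_n,v\rangle=0.\tag{2}$$
Testing (1) with $u_n^j-v$ and using $(a-b,a)\ge\frac12|a|^2-\frac12|b|^2$ gives
$$\tfrac12|u_n(t)-v|^2+\int_{[s]_n}^{[t]_n}\langle A_nu_n,u_n-v\rangle\le\tfrac12|u_n(s)-v|^2.\tag{3}$$
Take $s=0$ and $v=0$ in (3). By (H1), the condition $4c_1\tau_n\le1$ and the discrete Gronwall inequality, there is $R_0\in\mathbb N$ with
$$\sup_t|u_n(t)|+\int_I\|u_n\|_n^p\le R_0.\tag{4}$$

### Step 1. The weak limit

For $v\in\mathcal D$, (H3) and (4) show that the functions $\langle A_nu_n,\Pi_nv\rangle$ are uniformly integrable. Hence (2) gives
$$\lim_{h\to0}\ \limsup_n\ \sup_{|t-s|\le h}|(u_n(t)-u_n(s),v)|=0.\tag{5}$$
By density and (4), this holds for all $v\in H$.

Choose a subsequence such that $Pu_n(t)$ converges weakly for all $t$ in a countable dense set. By (5), there is $u\in C_w([0,T];H)$ with
$$\sup_t|(u_n(t)-u(t),v)|\to0\qquad\text{for all }v\in H.\tag{6}$$
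In particular $u(0)=u_0$. By (H0), a subsequence converges weakly in $L^2(I;Y)$ to some $\tilde u\in L^p(I;V)$. Since $\tilde u=P\tilde u=u$ a.e., we have $u\in L^p(I;V)$.

Call a subsequence *$t$-bounded* if $\|u_n(t)\|_n$ is bounded along it. Along such a subsequence, every weak cluster point of $u_n(t)$ in $Y$ lies in $V$, and so equals $u(t)$ by (6). Thus
$$u_n(t)\rightsquigarrow u(t)\quad\text{along every $t$-bounded subsequence.}\tag{7}$$

**Lemma 4.** *Let $\varphi_n:I\to\mathbb R$ be measurable. Suppose that, for a.e. $t$, $\varphi_n(t)\to\varphi(t)\in\mathbb R$ along every $t$-bounded subsequence. Then $\varphi$ is measurable and $\varphi_n\to\varphi$ in measure.*

*Proof.* Let $I_{n,M}=\{t:\|u_n(t)\|_n\le M\}$. By (4) and Fatou's lemma, the sets $\limsup_nI_{n,M}$, $M\in\mathbb N$, cover $I$ up to a null set. Almost everywhere on the $M$-th set, $\varphi$ is the upper limit of the functions equal to $\varphi_n$ on $I_{n,M}$ and to $-\infty$ elsewhere. So $\varphi$ is measurable. Finally, $(\varphi_n-\varphi)1_{I_{n,M}}\to0$ a.e., and $\operatorname{meas}(I\setminus I_{n,M})\le R_0M^{-p}$. ∎

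Define
$$\Delta_n(t)=\langle A_n(t)u_n(t),u_n(t)-u(t)\rangle .$$
If $\Delta_n(t)\le-\varepsilon<0$ along a $t$-bounded subsequence, then (7) and (H2) with $v=u(t)$ give a contradiction. By Lemma 4,
$$\Delta_n^-\to0\quad\text{in measure.}\tag{8}$$

### Step 2. Strong convergence in $Y$

Under (C), Lemma 4 and (7) give $|u_n-u|\to0$ in measure. Together with (4), this proves (i).

Under (E), let $\mathcal V=L^p(I;V)\cap L^q(I;H)$. The functionals $\phi\mapsto\int_I\langle A_nu_n,\phi\rangle$ are bounded in $\mathcal V^*=L^{p'}(I;V^*)+L^{q'}(I;H)$. We may assume that they converge weakly to some $\chi$. Applying (E) to $L\phi(t)$ and dividing by large $L$ shows that $\langle A_nu_n,\phi\rangle$ is uniformly integrable for each $\phi\in\mathcal V$. Also, $\|A_nu_n\|_{X_n^*}$ is bounded in $L^1(I)$.

We can therefore pass to the limit in (2) with the test function $\Pi_nv$. By density of $\mathcal D$, this gives $u'=-\chi\in\mathcal V^*$. The integration by parts formula for $u\in\mathcal V$ with $u'\in\mathcal V^*$ [13, Kap. IV, Satz 1.17] gives $u\in C([0,T];H)$ and
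$$\tfrac12|u(t)|^2+\int_0^t\langle\chi,u\rangle=\tfrac12|u_0|^2.\tag{9}$$
Since $\Delta_n^-\le c_1R_0^2+g_0+|\langle A_nu_n,u\rangle|$, the convergence (8) holds in $L^1(I)$. If $s_n\to t$, then (3) and (9) give
$$\limsup\tfrac12|u_n(s_n)|^2\le\tfrac12|u_0|^2-\liminf\int_0^{[s_n]_n}\big(\Delta_n+\langle A_nu_n,u\rangle\big)\le\tfrac12|u(t)|^2.$$
By (6), $(u_n(s_n),u(t))\to|u(t)|^2$. Hence $u_n(s_n)\to u(t)$ in $Y$. The same argument applies along every subsequence, so $\sup_t|u_n(t)-u(t)|\to0$. This proves (i) under (E).

In both cases we may now assume that
$$u_n(t)\to u(t)\ \text{ in }Y\quad\text{for all }t\in I_0,\tag{10}$$
where $I_0\subset[0,T]$ has full measure and contains $0$.

### Step 3. $\Delta_n\to0$ in measure

This is the main step. Pass to a subsequence such that
$$\min(\Delta_n^+,1)\overset{*}{\rightharpoonup}\gamma\ \text{ in }L^\infty(I),\qquad \|u_n\|_n^p\,dt\overset{*}{\rightharpoonup}\mu\ \text{ in }C([0,T])^*.$$
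By (8), it suffices to prove that $\gamma=0$ a.e.

**Choice of a time and of short intervals.** Almost every $s\in I$ has the following properties:

- $s\in I_0$ and $z:=u(s)\in V$;
- $s$ is a Lebesgue point of $u\in L^1(I;V)$, of $\gamma$, and of every $g_R$;
- $\theta:=\limsup_{h\downarrow0}\mu([s,s+h])/h<\infty$.

Fix such an $s$, and take $R,v^k,\rho_k$ from (H4) for this $z$. Put
$$h_k=\rho_k|v^k-z|+\rho_k^2/k,\qquad J_k=[s,s+h_k].$$
Then
$$|v^k-z|^2=o(h_k),\qquad h_k=o(\rho_k^2).\tag{11}$$
In particular $h_k\to0$. Since $s$ is a Lebesgue point of $g_R$, for all large $k$ we have $J_k\subset I$ and
$$\tfrac12|z-v^k|^2+\int_{J_k}g_R<\tfrac12\rho_k^2.\tag{12}$$

Fix such a $k$ and set
$$F_n=\min\big(\langle A_nu_n,u_n-\Pi_nv^k\rangle,\,1\big).$$
By (H1) and (H3) with $\varepsilon=c_0$, there is a nonnegative $\ell_k\in L^1(I)$ with $-\ell_k\le F_n\le1$ for all $n$. Thus $\int_{[s]_n}^{[t]_n}F_n-\int_s^tF_n\to0$. Now use (3) with $v=\Pi_nv^k$. We apply (10) at time $s$, and (6) with weak lower semicontinuity at time $t$. This gives
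$$\tfrac12|u(t)-v^k|^2+\limsup_n\int_s^tF_n\le\tfrac12|z-v^k|^2\qquad(t\in J_k).\tag{13}$$

**The limit stays in the ball where (H4) applies.** Let
$$O=\{t\in J_k:|u(t)-v^k|\ge\rho_k\}.$$
By (10) and (H4), $\liminf F_n\ge-g_R$ a.e. on $J_k\setminus O$. Fatou's lemma in (13) gives
$$\tfrac12|u(t)-v^k|^2\le\Phi(t):=\tfrac12|z-v^k|^2+\int_s^t(g_R+\ell_k1_O).$$
The function $\Phi$ is continuous and $\Phi(s)<\rho_k^2/2$. Suppose that it first reaches $\rho_k^2/2$ at $t^*\in J_k$. Then $O\cap[s,t^*)$ is empty, and (12) gives $\Phi(t^*)<\rho_k^2/2$, a contradiction. Hence $O$ is empty. By dominated convergence,
$$(F_n+g_R)^-\to0\quad\text{in }L^1(J_k).\tag{14}$$

**Comparison of $F_n$ with $\Delta_n$.** Fix $M\in\mathbb N$ and $\eta\in(0,1)$, and let $k$ be so large that also $\|v^k-z\|\le\eta$. Define
$$Z_k=\{t\in J_k:\ g_M(t)>g_M(s)+1\ \text{ or }\ \|u(t)-z\|>\eta\},$$
$$N_n=Z_k\cup\{t\in J_k:\|u_n(t)\|_n>M\}.$$
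The Lebesgue point properties give $\operatorname{meas}Z_k=o(h_k)$ as $k\to\infty$. Since $J_k$ is closed,
$$\limsup_n\operatorname{meas}N_n\le\operatorname{meas}Z_k+M^{-p}\mu(J_k).\tag{15}$$

On $J_k\setminus N_n$ we have $\|A_nu_n\|_{X_n^*}\le g_M(s)+1$ and, for large $n$, $\|u-\Pi_nv^k\|_n\le3\eta$. With $\kappa=3\eta(g_M(s)+1)$, it follows that
$$\min(\Delta_n^+,1)\le F_n+\kappa+\Delta_n^-\qquad\text{on }J_k\setminus N_n.$$
On this set $\Delta_n^-\le(g_M(s)+1)(M+\|z\|+1)$. By (8), its integral over this set tends to zero.

On $N_n$ we use the trivial bound
$$\min(\Delta_n^+,1)\le1\le F_n+1+g_R+(F_n+g_R)^-.$$
We also have
$$\int_{N_n}(1+g_R)\le(1+g_R(s))\operatorname{meas}N_n+\int_{J_k}|g_R-g_R(s)|.$$

Integrate the two pointwise bounds and let $n\to\infty$. By (13) with $t=s+h_k$, (14) and (15),
$$\int_{J_k}\gamma\le\tfrac12|z-v^k|^2+\kappa h_k+(1+g_R(s))\big(\operatorname{meas}Z_k+M^{-p}\mu(J_k)\big)+\int_{J_k}|g_R-g_R(s)|.$$
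Divide by $h_k$ and let $k\to\infty$. By (11),
$$\gamma(s)\le3\eta(g_M(s)+1)+(1+g_R(s))\,\theta M^{-p}.$$
The numbers $R$ and $\theta$ do not depend on $\eta$ or $M$. Letting $\eta\to0$ and then $M\to\infty$ gives $\gamma(s)=0$.

### Step 4. Identification of the limit

Pass to a subsequence with $\Delta_n\to0$ a.e. For a.e. $t$, and along any $t$-bounded subsequence, we may apply (H2) with $v=u(t)\pm\phi$, where $\phi\in V$ is arbitrary. This gives
$$\langle A_n(t)u_n(t),\phi\rangle\to\langle A(t)u(t),\phi\rangle\qquad\text{for all }\phi\in V.\tag{16}$$
Along such a subsequence $\|A_n(t)u_n(t)\|_{X_n^*}$ is bounded by (H1). Lemma 4 therefore shows that, in measure,
$$\langle A_nu_n,\Pi_nv\rangle\to\langle Au,v\rangle\quad(v\in\mathcal D),\qquad\langle A_nu_n,u_n\rangle\to\langle Au,u\rangle.$$

The first sequence is uniformly integrable, so it converges in $L^1(I)$. Then (2) and (6) give (ii).

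The second sequence is bounded below by $-c_1R_0^2-g_0$. Fatou's lemma in (3), with $v=0$ and $s\in I_0$, gives (iii).

Under $(S_+)$, Lemma 4 gives $\|u_n-u\|_n\to0$ in measure. With (4), this proves (iv).

Finally, assume (E). For $\phi\in\mathcal V$, (16), Lemma 4 and uniform integrability give $\int_I\langle\chi,\phi\rangle=\int_I\langle Au,\phi\rangle$. Thus $u'+Au=0$ in $\mathcal V^*$, and (9) is the energy equality. Uniform convergence was proved in Step 2.

By (3) and (9), $\limsup\int_I\Delta_n\le0$. Since $\Delta_n^-\to0$ in $L^1(I)$, also $\Delta_n\to0$ in $L^1(I)$. The bound
$$c_0\|u_n\|_n^p\le\Delta_n+\langle A_nu_n,u\rangle+c_1R_0^2+g_0$$
now shows that $\|u_n\|_n^p$ is uniformly integrable. Vitali's theorem gives (iv) for $r=p$. This proves (v) and completes the proof of Theorem 1. ∎

## 4. Incompressible non-Newtonian fluids

Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain, with
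$$d=3,\ p\ge\tfrac95,\qquad\text{or}\qquad d=2,\ p>\tfrac32.\tag{17}$$
Let $m\ge0$, $X=W_0^{1,p}(\Omega)^{d+m}$ and $Y=L^2(\Omega)^{d+m}$. The first $d$ components of $w$, denoted by $\underline w$, are the velocity. Put
$$\mathcal D=\{v\in C_c^\infty(\Omega)^{d+m}:\operatorname{div}\underline v=0\},$$
and let $V$ be the closure of $\mathcal D$ in $X$. As in [1], we use Temam's form of the convective term:
$$b(a,w,v)=\frac12\int_\Omega\big[(\underline a\cdot\nabla)w\cdot v-(\underline a\cdot\nabla)v\cdot w\big],\qquad\langle Bw,v\rangle=b(w,w,v).$$
On $V$ it agrees with the usual convective term.

Let $f\in L^{p'}(I;X^*)$. Let $S(t):X\to X^*$ be pseudo-monotone and strongly measurable in $t$. Assume, with $c>0$,
$$\langle S(t)w,w\rangle\ge c\|w\|^p-C,\qquad\|S(t)w\|_{X^*}\le C(1+\|w\|^{p-1}).\tag{18}$$
For $m=0$ this includes the power-law operator
$$\langle Sw,v\rangle=\int_\Omega(\kappa_0+|Dw|)^{p-2}Dw:Dv,\qquad\kappa_0\ge0,$$
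where $D$ is the symmetric gradient. This operator is well known to satisfy $(S_+)$. For $d=m=3$, (18) includes the micropolar electrorheological stresses of [1, §7.1].

Let $V_n\subset X$ be closed subspaces satisfying (QNC.1) and (QNC.2). If $p<2$, assume also:

**(F)** For each $v\in\mathcal D$ there are $\Pi_nv\in V_n\cap W^{1,\infty}$ with $\Pi_nv\to v$ in $W^{1,\infty}$.

Condition (F) holds for the usual discretely divergence-free finite elements on shape-regular meshes, such as those in [1]. Indeed, let $\pi_h$ be a linear operator into the velocity space that preserves the discrete divergence and fixes continuous piecewise affine fields vanishing on $\partial\Omega$. Suppose that
$$\|\pi_hy\|_{L^1(K)}\le C\|y\|_{L^1(S_K)}+Ch_K\|\nabla y\|_{L^1(S_K)},$$
where $S_K$ is the patch around the element $K$. Let $y$ be $\underline v$ minus its piecewise affine interpolant. Then $\pi_h\underline v-\underline v=\pi_hy-y$. On $S_K$, $y$ is $O(h_K^2)$ and $\nabla y$ is $O(h_K)$. An inverse estimate gives $\|\pi_hy\|_{W^{1,\infty}(K)}\le C_vh_K$. For the other $m$ components, use the piecewise affine interpolant.

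**Theorem 5.** *Under these assumptions, scheme (1) with $A_n=S+B-f$ is solvable on every time grid. If $\tau_n\to0$ and $u_n^0\to u_0\in H$ in $Y$, then conclusions (i)–(iii) of Theorem 1 hold. Thus a subsequence converges strongly in $L^r(I;L^2)$, for all $r<\infty$, to a weak solution satisfying the energy inequality (iii). If $S$ satisfies $(S_+)$, the convergence is also strong in $L^r(I;W_0^{1,p})$ for $1\le r<p$.*

No relation between the time step and the mesh size is required.

For the proof, put
$$\sigma=1+\frac d2-\frac dp.$$
If $p<2$, then (17) gives
$$\frac12<\frac1p<\sigma<1,\qquad 2\sigma\ge\frac dp.\tag{19}$$
The last inequality is equivalent to $p\ge\frac{3d}{d+2}$.

**Lemma 6.** *Let $p<2$ and $z\in V$. There are $v^\delta\in\mathcal D$, $0<\delta\le1$, such that, as $\delta\to0$,*
$$\|v^\delta-z\|\to0,\qquad|v^\delta-z|=o(\delta^\sigma),\qquad\|v^\delta\|_{L^\infty}+\delta\|\nabla v^\delta\|_{L^\infty}\le C_z\delta^{1-d/p}.$$

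*Proof.* We use the Bogovskiĭ operator $\mathcal B$ [14, Theorem 10.11]. It maps mean-zero functions in $C_c^\infty(\Omega)$ linearly into $C_c^\infty(\Omega)^d$ and satisfies
$$\operatorname{div}\mathcal B\psi=\psi,\qquad\|\mathcal B\psi\|_{W^{j+1,p}}\le C_j\|\psi\|_{W^{j,p}}\ \ (j\ge0),\qquad\|\mathcal B\operatorname{div}y\|_{L^p}\le C\|y\|_{L^p}$$
for $y\in C_c^\infty(\Omega)^d$.

Hence $Qy=y-(\mathcal B\operatorname{div}\underline y,0)$ maps $C_c^\infty(\Omega)^{d+m}$ into $\mathcal D$ and is bounded in every $W^{j,p}$-norm, $j\ge0$. It extends to $X$ with the same bounds for $j=0,1$, and it is the identity on $V$.

Let $\zeta_\delta$ be a Lipschitz cut-off with values in $[0,1]$ and gradient bounded by $1/\delta$. Choose it to vanish within distance $2\delta$ of $\partial\Omega$ and to equal $1$ beyond distance $3\delta$. By Hardy's inequality, $z/\operatorname{dist}(\cdot,\partial\Omega)\in L^p$. Therefore $\zeta_\delta z\to z$ in $X$ and $\|\zeta_\delta z-z\|_{L^p}\le C_z\delta$.

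Mollify $\zeta_\delta z$ at scale $\delta$ and apply $Q$. The result $v^\delta\in\mathcal D$ satisfies
$$\|v^\delta-z\|\to0,\qquad\|v^\delta-z\|_{L^p}\le C_z\delta,\qquad\|v^\delta\|_{W^{j,p}}\le C_z\delta^{1-j}\quad(j=1,2,3).$$
With $p^*=dp/(d-p)$, interpolation and Sobolev's inequality give
$$|v^\delta-z|\le\|v^\delta-z\|_{L^p}^{\sigma}\|v^\delta-z\|_{L^{p^*}}^{1-\sigma}=o(\delta^\sigma).$$
Since $2p>d$, the rescaled embedding $W^{2,p}(\mathbb R^d)\subset L^\infty$ gives
$$\|\nabla v^\delta\|_{L^\infty}\le C\delta^{-d/p}\sum_{j=0}^2\delta^j\|\nabla^{j+1}v^\delta\|_{L^p}\le C_z\delta^{-d/p}.$$
Finally, comparing $v^\delta$ with its averages over balls of radius $\delta$ gives
$$\|v^\delta\|_{L^\infty}\le C\delta^{-d/p^*}\|v^\delta\|_{L^{p^*}}+\delta\|\nabla v^\delta\|_{L^\infty}\le C_z\delta^{1-d/p}.\qquad∎$$

*Proof of Theorem 5.* We apply Theorem 1 with $X_n=X$ and $g_R=C(R)(1+\|f\|_{X^*}^{p'})$, where the constants $C(R)$ are sufficiently large and tend to infinity. (H0) follows from (QNC.2), and (C) from Rellich's theorem.

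**(H1) and (H2).** Since $p\ge\frac{3d}{d+2}$, we have $X\subset L^{2p'}$. So $b$ is bounded on $X^3$. Together with $\langle Bw,w\rangle=0$ and (18), this gives (H1) with $c_1=0$.

Let $w_i\rightharpoonup w$ in $X$. Then $w_i\to w$ in $L^2\cap L^{p'}$, so $\langle Bw_i,v\rangle\to\langle Bw,v\rangle$ for $v\in C_c^\infty$. By boundedness and density, this holds for all $v\in X$. Consequently
$$\langle Bw_i,w_i-v\rangle=-\langle Bw_i,v\rangle\to\langle Bw,w-v\rangle.$$
Hence $S+B-f$ is pseudo-monotone, and it satisfies $(S_+)$ if $S$ does. This gives (H2) and the solvability of (1).

**The case $p\ge2$.** We have
$$|b(w,w,v)|\le\|w\|_{L^3}\big(\|\nabla w\|_{L^2}\|v\|_{L^6}+\|\nabla v\|_{L^2}\|w\|_{L^6}\big)\le C|w|^{1/2}\|w\|^{3/2}\|v\|.$$
Since $3/2<p$, (G) holds and Lemma 2 applies.

**The case $p<2$: (H3).** We have $\frac1{p^*}=\frac12-\frac\sigma d$ and $\frac1{p'}=\frac12-\frac{1-\sigma}d$. By (19), interpolation between $L^2$ and $L^{p^*}$ gives
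$$\|e\|_{L^{p'}}\le C|e|^{2-1/\sigma}\|e\|^{1/\sigma-1}\qquad(e\in X).$$
Therefore
$$|b(e,e,v)|\le C\|\nabla v\|_{L^\infty}|e|^2+C\|v\|_{L^\infty}|e|^{2-1/\sigma}\|e\|^{1/\sigma}.\tag{20}$$
Since $1/\sigma<p$, (H3) follows from (18), (20), (F) and Young's inequality.

**The case $p<2$: (H4).** Given $z\in V$, take $\delta=1/k$, $\rho_k=\delta^\sigma$, and let $v^k$ be the field $v^\delta$ of Lemma 6. Then $\|v^k-z\|\to0$ and $|v^k-z|/\rho_k\to0$. For $n\ge n(k)$, (F) shows that $v=\Pi_nv^k$ satisfies
$$\|v\|\le C_z,\qquad\|v\|_{L^\infty}+\delta\|\nabla v\|_{L^\infty}\le C_z\delta^{1-d/p},$$
with $C_z$ independent of $k$ and $n$.

Let $w\in V_n$ and suppose that $e=w-v$ satisfies $|e|\le\delta^\sigma$. Skew-symmetry in the last two arguments gives
$$\langle Bw,w-v\rangle=-b(w,e,v)=-b(e,e,v)-b(v,e,v).$$
By (20) and then (19),
$$|\langle Bw,w-v\rangle|\le C_z\delta^{2\sigma-d/p}\big(1+\|e\|^{1/\sigma}\big)+C_z\|e\|\le C_z\big(1+\|w\|^{1/\sigma}\big).$$
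Using (18) and Young's inequality, we obtain
$$\begin{aligned}\langle S(t)w+Bw-f(t),w-v\rangle&\ge c\|w\|^p-C_z\big(1+\|w\|^{p-1}+\|w\|^{1/\sigma}\big)-\|f(t)\|_{X^*}(\|w\|+C_z)\\&\ge-C_z'\big(1+\|f(t)\|_{X^*}^{p'}\big).\end{aligned}$$
This is (H4) for any $R$ with $C(R)\ge C_z'$. ∎

**Remark (the two thresholds).** Assume $0\in\Omega$, and take $w,v\in\mathcal D$ supported near $0$ with $b(w,w,v)\ne0$. The fields $w_N=N^{d/2}w(N\cdot)$ and $v_N=N^{d/2}v(N\cdot)$ have constant $Y$-norms and $X$-norms of order $N^\sigma$. The quantity $|b(w_N,w_N,v_N)|$ has order $N^{1+d/2}$. Hence (A.4) fails for every $q$ if $p<\frac{3d+2}{d+2}$, and $b$ is unbounded on $V^3$ if $p<\frac{3d}{d+2}$.

## 5. The growth condition in Corollary 3 is sharp

**Proposition 7.** *Corollary 3(b) is false if (G) is replaced by $\|Aw\|_{X^*}\le C(1+\|w\|^p)$. This happens already for $p=2$, $f=0$, an autonomous operator and nested conforming spaces.*

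*Proof.* Let $Y=H=\ell^2$, with orthonormal basis $e_0,e_1,\ldots$. For $w=xe_0+\sum_{k\ge1}y_ke_k$ put $\|w\|^2=x^2+\sum_kk^4y_k^2$. Let $X=V$ be the space on which this norm is finite. It embeds compactly in $Y$.

Choose a smooth $\varphi:\mathbb R\to[0,1]$ that vanishes on $(-\infty,\frac14]$ and equals $1$ on $[\frac12,\infty)$. Define
$$Aw=xe_0+\sum_kk^4y_ke_k+4\sum_kk^4\varphi(ky_k)\,y_k\,(y_ke_0-xe_k).$$
If $\|w\|\le R$, then $k|y_k|\le R/k$, so the terms of the last sum with $k\ge4R$ vanish. Thus $A$ is the Riesz map of $V$ plus a sequentially weak-to-strong continuous operator. In particular it is pseudo-monotone. Moreover,
$$\langle Aw,w\rangle=\|w\|^2,\qquad\|Aw\|_{V^*}\le\|w\|+8\|w\|^2.$$

For $n\ge2$, take $V_n=\operatorname{span}(e_0,\ldots,e_n)$ and
$$u_n^0=\sqrt{1-n^{-2}}\,e_0+n^{-1}e_n\ \to\ u_0:=e_0.$$
The time-continuous Galerkin solution is $x(t)e_0+y(t)e_n$, where
$$x'=-x-4n^4\varphi(ny)y^2,\qquad y'=n^4y\,\big(4\varphi(ny)x-1\big),\qquad x^2+y^2\le1.$$
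As long as $x\ge\frac12$, we have $y(t)\ge n^{-1}e^{n^4t}$. Since $y\le1$, $x$ reaches $\frac12$ by time $n^{-4}\log n$. Since $x'\le-x$, it stays at most $\frac12$ afterwards.

For fixed $n$, the vector field is smooth on the finite-dimensional space $V_n$, and all implicit Euler solutions stay in the unit ball of $Y$. They therefore converge uniformly to this solution as the step size tends to zero. Choose $\tau_n\le1/n$ so that the error in $Y$ is at most $1/n$.

Every weak limit $u$ of the resulting discrete solutions satisfies $(u(t),e_0)\le\frac12$ for a.e. $t$. A weak solution with initial value $e_0$ must satisfy $(u(t),e_0)\to1$ as $t\downarrow0$. Hence no subsequence converges to a weak solution. ∎
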